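\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathbb{I}}
\allowdisplaybreaks

\title{Gradient Ascent in First-Price Auctions:\\ Finite-Time Nash Convergence and Tight Underbidding Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that online gradient ascent reaches an exact Nash equilibrium of the discretised complete-information first-price auction after finitely many rounds. This holds for all valuations, all initial strategies and all non-summable step sizes. We also bound the total amount of underbidding. Suppose that the top two of $N$ buyers take steps of size at least $\eta$, where $\eta\le1$, and that the others play arbitrarily. Then the price falls more than two bid increments below the second value $v_2$ in at most $11Nv_2/\eta$ rounds in expectation, over the entire infinite horizon. This is tight up to a constant factor. The previous guarantee held in time-average, with a constant exponential in $v_2$. For small constant steps and a bounded horizon, we reduce the dependence on $v_2$ to a logarithm.
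\end{abstract}

\section{Introduction}

One item is sold in every round by a first-price auction. There are $N\ge2$ buyers with fixed integer values $v_1\ge\dots\ge v_N$, and buyer $i$ may bid any integer from $0$ to $v_i-1$. We study buyers who adjust their mixed strategies by online gradient ascent (OGA) \cite{Z03}, and ask:
\begin{center}
\emph{Do the strategies themselves settle at an equilibrium,\\ and how much underbidding occurs on the way?}
\end{center}

For mean-based learners such as multiplicative weights, the first answer depends on how many buyers have the highest value. Deng, Hu, Lin and Zheng \cite{DHLZ22} proved last-iterate Nash convergence when there are at least three. They showed that it can fail when there are two, and that even time-average Nash convergence can fail when there is one. For OGA, Ahunbay and Bichler \cite{AB25} obtained last-iterate convergence in the case of at least three.

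The closest work to ours is by Ahunbay, Zheng and Lin \cite{AZL26}, who treat all valuations. Their main result (Theorem 5.1 there) assumes that buyers $1$ and $2$ run OGA with non-increasing step sizes such that $1/\eta_{iT}$ and $\sum_{t\le T}\eta_{it}$ are $o(T)$. It concludes that, in time-average, buyer $1$ bids in $\{v_2-2,v_2-1,v_2\}$, and bids exactly $v_2$ if $v_1\ge v_2+2$. The error is of order $(1/\eta_T+\sum_{t\le T}\eta_t)/T$, with a constant exponential in $v_2$. They ask whether a polynomial constant is possible. Their theorem makes no claim about the last iterate or about convergence to Nash equilibrium.

\subsection{Technical Barriers \& Contributions}

We answer their question and settle last-iterate convergence in this model. Put
\[\beta=\min\{v_1-2,\,v_2\},\]
and say that buyer $1$ \emph{underbids} if they bid less than $\beta$. In a round without underbidding, the revenue is at least $\beta\ge v_2-2$ and the welfare is at least $v_1-1$.

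\begin{theorem*}[Informal Version of Theorems \ref{thm:rate}, \ref{thm:nash} and \ref{thm:log}]\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If every buyer runs OGA with non-summable step sizes, then from some round onwards the strategy profile is constant and is a Nash equilibrium.
\item If buyers $1$ and $2$ run OGA with step sizes at least $\eta\in(0,1]$, then whatever the others do, the expected total number of rounds with underbidding is at most $11Nv_2/\eta$. This is tight up to a constant factor.
\item If these two buyers use constant step sizes that are small relative to $v_1$ and the horizon, the bound improves to $O(N\log v_2/\eta)$. In this regime we prove a lower bound of $\Omega(N/\eta)$.
\end{enumerate}
\end{theorem*}

In (a) and (b), the step sizes need not be monotone, bounded or equal across buyers. With unit steps, (b) gives a time-average underbidding probability of $O(Nv_2/T)$. It also covers the bid $v_2-2$ when $v_1=v_2+1$, for which \cite[Appendix D.6]{AZL26} gives the rate $T^{-1/4}$ against arbitrary other buyers.

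\paragraph{Exact Elimination \& the Projection Threshold}
Like \cite{HMS98,DHLZ22,AZL26}, we eliminate bids from the bottom up. A regret bound shows only that a bid is rare, and in \cite{AZL26} the residual error is multiplied at each elimination. We instead follow the threshold that the Euclidean projection subtracts from each coordinate. The lowest bid in use never gains probability, and it survives only until the thresholds add up to a constant. It then has probability exactly zero for ever, so the costs of successive eliminations add. The monotonicity rests on the identity behind the \emph{criticality} noted in \cite{AB25,AZL26}: a two-way tie pays as much as a uniformly random higher bid.

\paragraph{Block Elimination \& Piecewise Cubic Potentials}
For small steps we eliminate a constant fraction of the remaining bids at once. We start from the quadratic potentials of \cite{AB25}, and we borrow from \cite{AZL26} the idea of multiplying such a potential by an affine factor. The new ingredient is a piecewise quadratic term which beats criticality by a constant factor.

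\subsection{Further Related Work}

\paragraph{Regret-based revenue guarantees}
Correlated equilibria of the auction yield the second-price outcome \cite{FLN16}. Ipsen and Skoulakis \cite{IS26} prove polynomial time-average revenue bounds for buyers with no swap regret, and \cite{SQ26} studies the worst revenue shortfall as a function of swap regret. These results do not cover OGA, which has no general swap regret guarantee. Kolumbus and Nisan \cite{KN22} identify the outcome of mean-based learning, conditional on its convergence.

\paragraph{Gradient dynamics}
The lazy form of projected gradient dynamics removes dominated strategies in finite time \cite{MS16}. OGA discretises the other form, under which strictly dominated strategies can survive in general games \cite{SDL08}. For auctions with private values, \cite{BDB26} gives numerical evidence of convergence through a Bayesian version of the equilibrium concept of \cite{AB25}, and \cite{BHH26} proves last-iterate convergence of symmetric gradient play on bid functions. Those models are different from ours.

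\subsection{Overview of the Paper}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:elim} develops exact elimination. Sections \ref{sec:rate}, \ref{sec:nash} and \ref{sec:log} prove parts (b), (a) and (c) respectively. Two proofs are deferred to the Appendix.

\section{Preliminaries}\label{sec:prelim}

Values are positive integers, and $v_1\ge2$. Buyer $i$ has bid set $B_i=\{0,\dots,v_i-1\}$. The highest bidder wins and pays their bid, with ties broken uniformly. In round $t$, the bids $b_i^t$ are drawn independently from mixed strategies $x_i^t\in\Delta(B_i)$. We write $x(S)=\sum_{b\in S}x(b)$ and $F_i^t(b)=\Pr[b_i^t\le b]$.

Let $w_i^t(b)$ be the probability that buyer $i$ would win with the bid $b$. The utility gradient is $g_i^t(b)=(v_i-b)w_i^t(b)$. Buyer $i$ \textbf{runs OGA} with step sizes $\eta_{it}\ge0$ if $x_i^{t+1}$ is the Euclidean projection of $x_i^t+\eta_{it}g_i^t$ onto $\Delta(B_i)$. The initial strategy is arbitrary. A buyer who \textbf{plays arbitrarily} may choose any $x_i^t\in\Delta(B_i)$, knowing the past and the learners' current mixed strategies. We drop the index $i$ when only one buyer is involved.

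Projection onto the simplex has a well-known form \cite{HWC74}. There is a \textbf{threshold} $\theta_t$ such that $x^{t+1}(b)=\max\{0,\,x^t(b)+\eta_tg^t(b)-\theta_t\}$ for all $b$. Since $g^t\ge0$, we have $\theta_t\ge0$. The change $\Delta^t=x^{t+1}-x^t$ therefore satisfies
\begin{equation}\label{eq:step}
\Delta^t(b)\ge\eta_tg^t(b)-\theta_t,\qquad\text{with equality if }x^{t+1}(b)>0 .
\end{equation}
Summing \eqref{eq:step} over any interval of rounds gives, for every bid $b$,
\begin{equation}\label{eq:sum}
\sum_t\eta_tg^t(b)\le1+\sum_t\theta_t .
\end{equation}
Summing it over bids, and noting separately that $\Delta^t(b)\le\eta_tg^t(b)$, gives
\begin{equation}\label{eq:avg}
\theta_t\ge\frac{\eta_t}{v}\sum_bg^t(b),\qquad \|\Delta^t\|_1\le2\eta_t\sum_bg^t(b).
\end{equation}
We also use the standard projection inequality: for every mixed strategy $y$,
\begin{equation}\label{eq:vi}
\eta_t\ip{g^t}{y-x^{t+1}}\le\ip{\Delta^t}{y-x^{t+1}}\le\tfrac12\|x^t-y\|_2^2-\tfrac12\|x^{t+1}-y\|_2^2 .
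\end{equation}

Finally, let $P_i^t$ be the probability that no rival of buyer $i$ bids above $v_i-1$. Then
\begin{equation}\label{eq:top}
g_i^t(v_i-1)\ge P_i^t/N,\qquad g_i^t(b)\le v_iP_i^t\quad\text{for all }b .
\end{equation}
Note that $P_i^t=1$ if $v_i=v_1$, and that $P_2^t=\Pr[b_1^t<v_2]$.

\section{Exact Elimination of Bids via the Projection Threshold}\label{sec:elim}

Say that a buyer \textbf{faces $m$} in a round if some rival bids at least $m$ with probability one. In that case
\begin{equation}\label{eq:double}
w(b)=0\quad\text{for }b<m,\qquad w(b)\ge2w(m)\quad\text{for }b>m .
\end{equation}
Indeed, the bid $m$ can win only if the highest rival bid equals $m$. It then wins with probability at most $1/2$, while every higher bid wins surely.

\begin{lemma}\label{lem:ratchet}
If a buyer who runs OGA faces $m$ in round $t$, then $F^{t+1}(b)\le F^t(b)$ for all $b\le m$.
\end{lemma}
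\begin{proof}
Bids below $m$ have gradient zero, so they gain no probability. It remains to treat $F(m)$ when $m\le v-1$ and $\Delta^t(m)>0$. Then $\theta_t<\eta_tg^t(m)$ by \eqref{eq:step}. Put $k=v-m$. By \eqref{eq:double},
\[\sum_{b>m}g^t(b)\ge2w^t(m)\,\frac{k(k-1)}2=(k-1)g^t(m).\]
Hence $\sum_{b>m}\Delta^t(b)\ge(k-1)(\eta_tg^t(m)-\theta_t)\ge0$.
\end{proof}

\begin{lemma}\label{lem:drain}
Suppose that a buyer with value $v$ runs OGA, and that $x^{t+1}(m)>0$ for $t=s,\dots,u$.
\begin{enumerate}[label=(\roman*)]
\item If $m\le v-3$ and the buyer faces $m$ in these rounds, then $\sum_{t=s}^u\theta_t\le4x^s(m)+3x^{u+1}(m+1)\le7$.
\item If the buyer faces $m+1$ in these rounds, then $\sum_{t=s}^u\theta_t\le x^s(m)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), \eqref{eq:double} gives $g^t(m+1)\ge2\frac{v-m-1}{v-m}g^t(m)\ge\frac43g^t(m)$. Since \eqref{eq:step} is an equality at $m$, we obtain $\theta_t\le3\Delta^t(m+1)-4\Delta^t(m)$. In (ii), $g^t(m)=0$, so $\theta_t=-\Delta^t(m)$. Both bounds telescope.
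\end{proof}

Now suppose that buyer $1$ and some buyer $j\ne1$ run OGA. Let $m^t$ be the lowest bid in the support of $x_1^t$ or $x_j^t$. Both buyers face $m^t$, so $m^t$ is non-decreasing by Lemma \ref{lem:ratchet}. We call the interval of rounds with $m^t=m$ \textbf{phase $m$}. During this phase, the same lemma shows that $x_1^t(m)$ and $x_j^t(m)$ are non-increasing. The phase therefore splits into two intervals, either of which may be empty or infinite:
\begin{itemize}
\item in the \textbf{first stage}, $x_1^t(m)>0$;
\item in the \textbf{second stage}, $x_1^t(m)=0$ and $x_j^t(m)>0$, so buyer $j$ faces $m+1$.
\end{itemize}

\begin{proposition}\label{prop:phase}
For every $m\le v_1-3$, and however the other buyers play,
\[\sum_{t\,:\,m^t=m}\min\{\eta_{1t},\eta_{jt},1\}\,P_j^t\le11N .\]
\end{proposition}
\begin{proof}
Discard the last round of each stage, if it has one. These rounds contribute at most $2$. On the rest of the first stage, Lemma \ref{lem:drain}(i) applies to buyer $1$, so \eqref{eq:sum} and \eqref{eq:top} give $\sum\eta_{1t}\le8N$. On the rest of the second stage, Lemma \ref{lem:drain}(ii) applies to buyer $j$ and gives $\sum\eta_{jt}P_j^t\le2N$. Finally, $10N+2\le11N$.
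\end{proof}

\section{Tight Bounds on Underbidding}\label{sec:rate}

Write $L_t=\Pr[b_1^t<\beta]$ for the probability of underbidding in round $t$.

\begin{theorem}\label{thm:rate}
Suppose that buyers $1$ and $2$ run OGA with any step sizes, and that the others play arbitrarily. Put $\eta_t=\min\{\eta_{1t},\eta_{2t},1\}$. Then
\[\sum_{t=1}^\infty\eta_tL_t\le11N\beta\le11Nv_2 .\]
If $v_1=v_2$ and $\sum_{t\le T}\eta_t>11N\beta$, then from round $T$ onwards neither buyer puts any probability on bids below $v_2-2$.
\end{theorem}
\begin{proof}
Take $j=2$. We have $L_t\le P_2^t$, and $L_t=0$ once $m^t\ge\beta$. Sum Proposition \ref{prop:phase} over $m=0,\dots,\beta-1$. If $v_1=v_2$, then $P_2^t=1$, so the same sum shows that $m^T\ge\beta$.
\end{proof}

This gives the main theorem of \cite{AZL26} with polynomial constants, and without any condition on $\sum_t\eta_{it}$.

\begin{corollary}\label{cor:avg}
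In Theorem \ref{thm:rate}, suppose that the step sizes are positive and non-increasing. Then
\[\frac1T\sum_{t\le T}L_t\le\frac{11Nv_2}{T\eta_T},\qquad\text{and if }v_1\ge v_2+2,\qquad\frac1T\sum_{t\le T}\Pr[b_1^t\ne v_2]\le\frac{24Nv_2^2}{T\eta_T}.\]
\end{corollary}
\begin{proof}
The first bound is immediate. For the second, $\beta=v_2$ and $g_1^t(v_2)-g_1^t(b)\ge b-v_2$ for all $b$. Apply \eqref{eq:vi} with $y$ the pure bid $v_2$, divide by $\eta_{1t}$ and sum by parts. Since $\frac12\|x-y\|_2^2\le1$, this yields $\sum_{t=2}^T\mathbb E[b_1^t-v_2]\le1/\eta_{1T}$. Also $\II[b\ne v_2]\le(b-v_2)+2v_2\II[b<v_2]$. Hence $\sum_{t\le T}\Pr[b_1^t\ne v_2]\le1+1/\eta_T+22Nv_2^2/\eta_T$.
\end{proof}

\begin{remark}
Theorem \ref{thm:rate} also holds, on every sample path, if the learners compute their gradients against their rivals' \emph{realised} bids. One replaces $L_t$ and $P_i^t$ by the indicators of the corresponding events. The proof is unchanged, since realised bids lie in the supports of the mixed strategies.
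\end{remark}

The next proposition shows that the order of the bound in Theorem \ref{thm:rate} cannot be improved. Part (iii) is the benchmark for Section \ref{sec:log}.

\begin{proposition}\label{prop:lower}
Let all $N$ buyers have value $v\ge5$, let buyers $1$ and $2$ start at the pure bid $0$, and let $\eta\in(0,1]$. The other buyers can play so that:
\begin{enumerate}[label=(\roman*)]
\item $\sum_tL_t\ge N(v-4)/4$, if both learners use the constant step size $2$;
\item $\sum_tL_t\ge(N-1)(v-4)/(2\eta)$, if $N\ge3$ and both use a suitable sequence of steps from $\{\eta,2\}$;
\item $\sum_{t\le N/\eta}L_t\ge(N-1)/(2\eta)$, if $N\ge3$ and both use the constant step size $\eta$.
\end{enumerate}
\end{proposition}
\begin{proof}
The two learners always have the same strategy. Suppose that it puts probability $p\le1/2$ on $v-1$ and the rest on a bid $m\le v-5$. Then $L_t\ge1/2$. We use two kinds of round.

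In a \emph{stall}, which needs $N\ge3$, all other buyers bid $v-1$. The only non-zero gradient entry is $g(v-1)\le1/(N-1)$. A step of size $\eta'\le2$ moves probability $\eta'g(v-1)/2$ from $m$ to $v-1$. Starting from $p=0$, we thus still have $p\le1/2$ after $\lfloor(N-1)/\eta'\rfloor$ stalls. This proves (iii).

In a \emph{release}, all other buyers bid $0$ and the step size is $2$. With $k=v-m\ge5$, the vector $z=x+2g$ vanishes below $m$ and satisfies
\[z(m)\le(1-p)(k+1),\qquad z(m+i)=2(1-p)(k-i)\ \ (1\le i\le k-2),\qquad z(v-1)=2 .\]
So $z(m+1)$ exceeds every other entry by at least $1$, and the projection of $z$ is the pure bid $m+1$.

For each $m=0,\dots,v-5$, perform $\lfloor(N-1)/\eta'\rfloor$ stalls and then one release. Taking $\eta'=2$ gives (i), with no stalls when $N=2$. Taking $\eta'=\eta$ gives (ii).
\end{proof}

\section{Finite-Time Convergence to Nash Equilibrium}\label{sec:nash}

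A profile is an $\epsilon$-Nash equilibrium if no buyer can gain more than $\epsilon$ by deviating.

\begin{theorem}\label{thm:nash}
Suppose that every buyer runs OGA, and that $\sum_t\eta_{it}=\infty$ for every $i$.
\begin{enumerate}[label=(\alph*)]
\item There are a round $T$ and a Nash equilibrium $x^*$ such that $x^t=x^*$ for all $t\ge T$. Under $x^*$, buyer $1$ bids between $\beta$ and $v_2$ with probability one.
\item If all step sizes equal $\eta\in(0,1]$, then for each $\epsilon\in(0,1]$ there are only $O(N^2v_1^4/(\eta\epsilon^2))$ rounds in which $x^t$ is not an $\epsilon$-Nash equilibrium.
\end{enumerate}
\end{theorem}

\begin{remark}
No bound on $T$ is uniform over initial strategies. Take two buyers of value $2$ with step size $\eta$, each bidding $1$ with probability $p>0$. The update is $p\mapsto\min\{1,(1+\eta/4)p\}$. For small $p$, play stays near the equilibrium $(0,0)$ for a long time and then leaves it. For the same reason, (b) counts the bad rounds and does not bound the last of them.
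\end{remark}

We prove (a) here and (b) in Appendix \ref{app:count}. The idea is that buyers who keep using a surely losing bid can move only a finite total distance. The following lemma handles a buyer whose rivals are all of this kind.

\begin{lemma}\label{lem:limit}
If a buyer runs OGA with $\sum_t\eta_t=\infty$ and $g^t\to g^*$, then $x^t$ is supported on $\arg\max g^*$ for all large $t$.
\end{lemma}
\begin{proof}
Let $M=\max g^*$, and choose $\gamma>0$ so that all other values of $g^*$ are at most $M-\gamma$. Let $Z_t$ be the probability of the non-maximisers, and take $t$ so large that $\|g^t-g^*\|_\infty\le\gamma/4$. If $\theta_t\le\eta_t(M-\gamma/2)$, then every maximiser gains at least $\eta_t\gamma/4$. Otherwise every non-maximiser loses at least $\eta_t\gamma/4$ or ends with probability zero. In both cases $Z_{t+1}\le\max\{0,Z_t-\eta_t\gamma/4\}$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:nash}(a))]
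A strategy that is fixed by a step of positive size is a best response, by \eqref{eq:vi}. An eventually constant profile is therefore a Nash equilibrium, and we shall prove eventual constancy.

Let $\mu_i$ be the lowest bid that has positive probability under $x_i^t$ for infinitely many $t$, and let $\mu=\max_i\mu_i$. After discarding finitely many rounds, no buyer $i$ ever bids below $\mu_i$.

Call buyer $i$ \emph{dormant} if $\sum_t\theta_{it}<\infty$. By \eqref{eq:sum}, a dormant buyer has $\sum_t\eta_{it}g_i^t(b)<\infty$ for every $b$. Their strategy thus converges, by \eqref{eq:avg}. By \eqref{eq:top}, no buyer of value $v_1$ is dormant.

If buyer $i$ faces $\mu$ in every round, then $x_i^t(\mu_i)$ is non-increasing by Lemma \ref{lem:ratchet}. It is positive infinitely often, so it is always positive. Lemma \ref{lem:drain} now shows that
\begin{equation}\label{eq:dormant}
\text{a buyer who always faces $\mu$ is dormant if $\mu_i<\mu$ or $v_i\ge\mu+3$.}
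\end{equation}

\medskip\noindent\textbf{Case (I): at least two buyers have $\mu_i=\mu$.}
Then every buyer always faces $\mu$. By \eqref{eq:dormant}, each buyer of value $v_1$ has $\mu_i=\mu\ge v_1-2$. Also $v_2\ge\mu+1\ge v_1-1$, so buyer $1$ bids between $\beta$ and $v_2$. If $\mu=v_1-1$, then the buyers of value $v_1$ always bid $\mu$ and all other gradients vanish, so the profile is constant.

Suppose that $\mu=v_1-2$, and fix a buyer $i$ of value $v_1$. Let $\mathcal E$ be the event that some rival of $i$ bids $\mu+1$, or that at least two rivals bid $\mu$ or more. Outside $\mathcal E$, exactly one rival bids $\mu$ and the rest bid less, so the bids $\mu$ and $\mu+1$ both pay $1$. On $\mathcal E$, the bid $\mu+1$ pays at least $1/N$ more than $\mu$. This is clear if a rival bids $\mu+1$. Otherwise $n\ge2$ rivals bid $\mu$, and the difference is $1-2/(n+1)\ge1/3\ge1/N$. As $x_i^{t+1}(\mu)>0$, \eqref{eq:step} gives
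\[\eta_{it}\Pr\nolimits_t[\mathcal E]/N\le\Delta_i^t(\mu+1)-\Delta_i^t(\mu),\]
and hence $\sum_t\eta_{it}\Pr_t[\mathcal E]<\infty$.

By Lemma \ref{lem:ratchet}, $F_j^t(\mu-1)$ and $F_j^t(\mu)$ are non-increasing for every $j$. Since $\mathcal E$ is an increasing event, $\Pr_t[\mathcal E]$ is non-decreasing. It must therefore be zero in every round. So $x_i^t$ is always supported on the maximisers of $g_i^t$, and it is constant.

Now consider a buyer $j$ of lower value. If $v_j\le\mu$, their gradient vanishes. If $v_j=\mu+1$, then $P_j^t=\prod_{i:v_i=v_1}x_i^t(\mu)$ is a positive constant. By \eqref{eq:top} this buyer is not dormant, so $\mu_j=\mu$ and they always bid $\mu$. Thus the profile is constant.

\medskip\noindent\textbf{Case (II): exactly one buyer has $\mu_i=\mu$.}
All other buyers are dormant by \eqref{eq:dormant}. The exceptional buyer is therefore buyer $1$, and $v_1>v_2$. The other strategies converge, so $g_1^t\to g^*$ for some $g^*$. For $b\ge v_2$ we have $g_1^t(b)=v_1-b$, so no maximiser of $g^*$ exceeds $v_2$. By Lemma \ref{lem:limit}, $\mu$ maximises $g^*$, and we may assume that $x_1^t$ is always supported on $\{\mu,\dots,v_2\}$. If $\mu=v_2$, then buyer $1$ always bids $v_2$, all other gradients vanish, and we are done.

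Suppose for a contradiction that $\mu<v_2$. All rivals of buyer $1$ face $\mu$, so their values of $F_j^t(\mu-1)$ and $F_j^t(\mu)$ are non-increasing. The probability of winning with the bid $\mu$ is then non-increasing as well. Consequently
\[g_1^t(\mu)\ge g^*(\mu)\ge g^*(v_2)=g_1^t(v_2)\qquad\text{for all }t.\]
By \eqref{eq:step}, $\Delta_1^t(v_2)\le\Delta_1^t(\mu)$ whenever $x_1^{t+1}(v_2)>0$. It follows that
\[f_t=\max\{0,\,x_1^t(v_2)-x_1^t(\mu)\}\]
is non-increasing. Choose $s$ with $x_1^s(\mu)>0$, so that $f_s<1$. For all $t\ge s$,
\[2P_2^t\ge\big(1-x_1^t(v_2)\big)+x_1^t(\mu)\ge1-f_t\ge1-f_s>0 .\]
By \eqref{eq:top}, buyer $2$ is not dormant, which is a contradiction.
\end{proof}

\section{Small Step Sizes via Piecewise Cubic Potentials}\label{sec:log}

The factor $v$ in Proposition \ref{prop:lower} comes from large steps, which concentrate all probability on a single bid. For small steps the dependence on $v_2$ is at most logarithmic.

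\begin{theorem}\label{thm:log}
There is an absolute constant $C$ with the following property. Let $v_2\ge2$, let buyers $1$ and $2$ run OGA with constant step sizes $\eta_1,\eta_2\in(0,1]$, and let the others play arbitrarily. Put $\eta=\min\{\eta_1,\eta_2\}$.
\begin{enumerate}[label=(\alph*)]
\item If $\eta_1\eta_2T\le v_1^{-C}$, then $\sum_{t\le T}L_t\le CN\log v_2/\eta$.
\item If $v_1=v_2$ and $\eta_1,\eta_2\le v_1^{-C}/N$, then neither buyer puts any probability on bids below $v_2-2$ in any round after $CN\log v_2/\eta$.
\end{enumerate}
\end{theorem}

The constant $C$ that we obtain is very large, so this result should be read as a description of the small-step limit. We construct a potential that decays exponentially in $\eta\sum_tP_2^t/N$. Once it is polynomially small, Lemma \ref{lem:drain} removes the remaining low bids cheaply.

\paragraph{Blocks}
Fix $\delta=10^{-4}$ and $\omega=10^{-2}$, and set $c_1=v_2$. As long as $c_k\ge1/\delta$, let $a_k=\lfloor\delta c_k\rfloor$ and $c_{k+1}=c_k-a_k$. The \textbf{block} $I_k$ consists of the $a_k$ consecutive bids starting at $v_2-c_k$. The \textbf{window} $J_k$ consists of the $1024a_k$ bids that follow $I_k$. Since $1025a_k\le c_k/8$, these bids are available to both buyers. Since $a_k\ge\delta c_k/2$, the number of blocks is $K=O(\log v_2)$. The blocks partition an initial segment of $B_2$, and fewer than $1/\delta$ bids of $B_2$ lie above them.

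\paragraph{The potential}
Consider buyer $1$ or $2$, with value $v$ and strategy $x$. Let $s_k=v-v_2+c_k$. The buyer has exactly $s_{k+1}\ge(1-\delta)s_k$ bids above $I_k$. Put $\pi_k=\omega^k/s_k$, $X_k=x(I_k)$ and $X_{\le k}=X_1+\dots+X_k$, and define
\begin{align*}
\phi(x)&=\sum_{k=1}^K\pi_k\left[\frac12\sum_{b\in I_k}x(b)^2-\frac{2X_k\min\{x(J_k),128X_k\}}{3|J_k|}+\frac{X_{\le k}^2}{32s_{k+1}}\right],\\
\Phi(x)&=\left(1-\frac{x(v-1)}8\right)\phi(x).
\end{align*}
Write $S=\sum_k\pi_kX_k$. As $\pi_{k+1}\le\pi_k/2$, we have $\sum_k\pi_kX_{\le k}\le2S$. The middle term in the bracket has absolute value at most $X_k^2/(12a_k)\le\frac1{12}\sum_{b\in I_k}x(b)^2$. Hence
\begin{equation}\label{eq:size}
\frac13\sum_k\pi_k\sum_{b\in I_k}x(b)^2\le\Phi(x)\le\phi(x)\le\frac9{16}S\le1 .
\end{equation}

Call $x$ \textbf{concentrated at $k$} if $x(J_k)\le128X_k$, and let $\chi_k$ be the indicator of this condition. For a gradient $g$, let $\hat g_k$ be its average over $J_k$, and let $\bar g_k$ be its average over all bids above $I_k$. Define a gain and a loss by
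\[G(x,g)=\sum_k\pi_k\sum_{b\in I_k}x(b)g(b),\qquad D(x,g)=\sum_k\pi_kX_k\left[\frac23\chi_k\hat g_k+\frac1{16}\bar g_k\right].\]
We add the subscript $i$ to indicate the buyer. The first lemma bounds the change of $\Phi$ in one step, and is proved in Appendix \ref{app:drift}.

\begin{lemma}\label{lem:drift}
For $i\in\{1,2\}$ and $z=x_i^{t+1}$,
\[\frac{\Phi_i(z)-\Phi_i(x_i^t)}{\eta_i}\le G_i(z,g_i^t)-\frac78D_i(z,g_i^t)-\frac{P_i^t}{8N}\Phi_i(z)+O(\eta_iv_1^4).\]
\end{lemma}

The second lemma shows that the losses of the two buyers cover their gains.

\begin{lemma}\label{lem:pay}
Let $g_1,g_2$ be the gradients at any profile in which buyers $1$ and $2$ play $x$ and $y$. Then $G_1(x,g_1)+G_2(y,g_2)\le\frac78\big(D_1(x,g_1)+D_2(y,g_2)\big)$.
\end{lemma}
\begin{proof}
Let $Y_k=y(I_k)$, and let $H_k$ be the probability that all other buyers bid at most $\max I_k$. A buyer who wins with a bid in $I_k$ earns at most their own $s_k$. If buyer $1$ or $2$ wins with such a bid, then the higher of their two bids is in $I_k$ and no other bid exceeds $\max I_k$. Thus
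\begin{equation}\label{eq:gain}
G_1+G_2\le\sum_k\omega^kH_kX_kY_k+\sum_{l<k}\omega^kH_k(X_lY_k+X_kY_l).
\end{equation}
Split the $k$-th term of $\frac78D_1$ into a \emph{window part} $\frac7{12}\chi_k\pi_kX_k\hat g_k$ and two equal \emph{tail parts} $\frac7{256}\pi_kX_k\bar g_k$. Do the same for buyer $2$. We write the estimates for buyer $1$, and those for buyer $2$ are symmetric.

Consider the $k$-th term of the first sum in \eqref{eq:gain}. Every bid in $J_k$ wins with probability at least $H_kY_k$, and then earns at least $\frac78s_k$. If both buyers are concentrated at $k$, each window part is therefore at least $\frac{49}{96}\omega^kH_kX_kY_k$, and together they cover the term.

Otherwise, suppose that buyer $2$ is not concentrated at $k$. Buyer $1$ has $n\ge\frac78s_k$ bids above $J_k$, and each of them wins with probability at least $H_ky(J_k)\ge128H_kY_k$. Hence
\[\bar g_k\ge\frac{n^2}{2s_k}\cdot128H_kY_k\ge49s_kH_kY_k .\]
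Since $7\cdot49>256$, the first tail part of buyer $1$ covers the term.

For the second sum, note that a bid $b$ of buyer $1$ wins with probability at least $\sum_{k:\max I_k<b}H_kY_k$. It follows that
\[\bar g_l\ge\sum_{k>l}\frac{s_{k+1}^2}{2s_l}H_kY_k\ge\frac{s_l}2\sum_{k>l}(1-\delta)^{2(k-l+1)}H_kY_k .\]
For all $n\ge1$ we have $\frac7{512}(1-\delta)^{2(n+1)}\ge\omega^n$. So the second tail part of buyer $1$ at $l$ is at least $\sum_{k>l}\omega^kH_kX_lY_k$. Buyer $2$ covers the terms $X_kY_l$ in the same way.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:log})]
We use the phases of Section \ref{sec:elim} with $j=2$. We shall show that, for an absolute constant $C_0\ge1$,
\begin{equation}\label{eq:goal}
\eta_1\eta_2T\le v_1^{-C_0}\quad\implies\quad\sum_{t\le T,\ m^t<\beta}P_2^t\le C_0N\log v_2/\eta .
\end{equation}
This gives (a). For (b), we have $P_2^t=1$, and we take $T=\lfloor C_0N\log v_2/\eta\rfloor+1$. If $C$ is large enough, the hypothesis of \eqref{eq:goal} holds, and its conclusion forces $m^T\ge\beta$.

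In proving \eqref{eq:goal} we may assume that $\eta\le1/v_2$, since otherwise the hypothesis gives $T\le1/\eta$.

Let $E_t=\sum_{i=1}^2(\eta/\eta_i)\Phi_i(x_i^t)$, so that $E_1\le2$. Let $\tilde g_1,\tilde g_2$ be the gradients when buyers $1$ and $2$ play $x_1^{t+1},x_2^{t+1}$ and the others play as in round $t$. By \eqref{eq:avg}, $\|\tilde g_i-g_i^t\|_\infty\le2v_1^3\max\{\eta_1,\eta_2\}$. Both $G$ and $D$ are linear in the gradient, with non-negative coefficients of total size $O(1)$. Adding Lemma \ref{lem:drift} for the two buyers and applying Lemma \ref{lem:pay} to $\tilde g_1,\tilde g_2$ thus gives
\[\left(1+\frac{\eta P_2^t}{8N}\right)E_{t+1}\le E_t+O(\eta_1\eta_2v_1^4).\]
Here we used $P_1^t\ge P_2^t$ and $E_{t+1}\le\sum_i\Phi_i(x_i^{t+1})$. Consequently, for $t\le T+1$,
\[E_t\le2\exp\Big(-\frac{\eta}{9N}\sum_{s<t}P_2^s\Big)+O(\eta_1\eta_2Tv_1^4).\]

Put $\zeta=\omega^Kv_2^{-6}/3$, which is at least $v_2^{-O(1)}$. If $C_0$ is large, the last term above is at most $\zeta/2$. Let $t_0$ be the first round in which the exponential term is at most $\zeta/2$. The rounds before $t_0$ contribute $O(N\log v_2/\eta)$ to \eqref{eq:goal}, so we may assume that $t_0\le T$. For $t_0\le t\le T+1$ we have $E_t\le\zeta$. By \eqref{eq:size}, every bid $b$ in a block then satisfies
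\[x_i^t(b)\le v_2^{-3}\sqrt{v_i\eta_i/\eta}\le\rho_i:=\frac{v_i\eta_i}{v_2^3\eta}.\]

We also need lower bounds on the thresholds. For $b\ge v_2-1$ we have $g_1^t(b)\ge(v_1-b)/N$, and $v_1\le v_2(v_1-v_2+1)$. So \eqref{eq:avg} and \eqref{eq:top} give
\[\theta_{1t}\ge\frac{\eta_1(v_1-v_2+1)^2}{2Nv_1}\ge\frac{\eta_1v_1}{2Nv_2^2},\qquad\theta_{2t}\ge\frac{\eta_2P_2^t}{Nv_2}.\]

Consider a phase $m<\beta$ such that $m$ and $m+1$ both lie in blocks. Restrict it to the rounds $t_0,\dots,T$, and discard the last round of each restricted stage. By Lemma \ref{lem:drain}, the rest of the first stage has $\sum\theta_{1t}\le7\rho_1$, so it contains at most $14N/(v_2\eta)$ rounds. The rest of the second stage has $\sum\theta_{2t}\le\rho_2$, so there $\sum P_2^t\le N/(v_2\eta)$. These phases contribute at most $15N/\eta+2v_2=O(N/\eta)$ in total. There are $O(1)$ other phases $m<\beta$, and each contributes at most $11N/\eta$ by Proposition \ref{prop:phase}. This proves \eqref{eq:goal}.
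\end{proof}

\section{Conclusions \& Open Problems}

In the discretised complete-information first-price auction, OGA reaches a Nash equilibrium in finite time for every valuation profile. Its worst-case total underbidding, over step sizes of at least $\eta\le1$, is of order $Nv_2/\eta$.

The picture for small constant steps is not complete. Our bounds are $\Omega(N/\eta)$ and $O(N\log v_2/\eta)$, and we have not been able to close this gap. When $v_1>v_2$, the logarithmic bound also carries a restriction on the horizon, beyond which we have only Theorem \ref{thm:rate}. We do not know whether the bound in Corollary \ref{cor:avg} that includes bids above $v_2$ is tight.

Lemma \ref{lem:ratchet} uses the evenly spaced bids and the integer values. It would be interesting to know whether finite-time convergence survives on general bid grids, or with private values.

\begin{thebibliography}{99}\small
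\bibitem{AB25} M.~\c{S}.~Ahunbay and M.~Bichler. Semicoarse correlated equilibria and LP-based guarantees for gradient dynamics in normal-form games. arXiv:2502.20466, 2025.
\bibitem{AZL26} M.~\c{S}.~Ahunbay, W.~Zheng and T.~Lin. Gradient dynamics in first-price auctions: iterative strategy elimination via cubic potentials. arXiv:2606.05108, 2026.
\bibitem{BHH26} M.~Bichler, P.~Hierhager and J.-S.~H\"ohener. Global last-iterate convergence of symmetric gradient play in M\"obius pricing games. arXiv:2611.28897, 2026.
\bibitem{BDB26} J.~B\"urgermeister, J.~Durmann, M.~Bichler, M.~\c{S}.~Ahunbay, B.~Pradelski and M.~Scarsini. Simultaneous gradient learning in first-price auctions. arXiv:2610.38487, 2026.
\bibitem{DHLZ22} X.~Deng, X.~Hu, T.~Lin and W.~Zheng. Nash convergence of mean-based learning algorithms in first-price auctions. \emph{WWW}, 2022.
\bibitem{FLN16} M.~Feldman, B.~Lucier and N.~Nisan. Correlated and coarse equilibria of single-item auctions. \emph{WINE}, 2016.
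\bibitem{HWC74} M.~Held, P.~Wolfe and H.~P.~Crowder. Validation of subgradient optimization. \emph{Mathematical Programming} 6, 1974.
\bibitem{HMS98} S.~Hon-Snir, D.~Monderer and A.~Sela. A learning approach to auctions. \emph{Journal of Economic Theory} 82, 1998.
\bibitem{IS26} A.~B.~Ipsen and S.~Skoulakis. Revenue guarantees of no-swap-regret dynamics in first price auctions. arXiv:2606.06085, 2026.
\bibitem{KN22} Y.~Kolumbus and N.~Nisan. Auctions between regret-minimizing agents. \emph{WWW}, 2022.
\bibitem{MS16} P.~Mertikopoulos and W.~H.~Sandholm. Learning in games via reinforcement and regularization. \emph{Mathematics of Operations Research} 41, 2016.
\bibitem{SDL08} W.~H.~Sandholm, E.~Dokumac{\i} and R.~Lahkar. The projection dynamic and the replicator dynamic. \emph{Games and Economic Behavior} 64, 2008.
\bibitem{SQ26} \emph{A square-root revenue shortfall in first-price auctions.} arXiv:2612.11418, 2026.
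\bibitem{Z03} M.~Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. \emph{ICML}, 2003.
\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:nash}(b)}\label{app:count}

Fix $j\ne1$, and consider the phases of the pair $(1,j)$. By \eqref{eq:avg} and \eqref{eq:top}, $\|\Delta_j^t\|_1\le2\eta v_1^2P_j^t$. By Proposition \ref{prop:phase}, buyer $j$ therefore moves an $\ell_1$ distance of at most $22Nv_1^3$ during the phases $m\le v_1-3$. Afterwards buyer $j$ uses at most two bids, and the probability of the lower one is non-increasing by Lemma \ref{lem:ratchet}. Hence $\sum_t\|\Delta_j^t\|_1\le24Nv_1^3$.

Put $q_i^t=\ip{g_i^t}{\Delta_i^t}$. Taking $y=x_i^t$ in \eqref{eq:vi} gives $\|\Delta_i^t\|_2^2\le\eta q_i^t$, so $q_i^t\ge0$. For $j\ne1$ we have $\sum_tq_j^t\le24Nv_1^4$. For buyer $1$, summation by parts gives
\[\sum_tq_1^t\le v_1+\sum_t\|g_1^{t+1}-g_1^t\|_\infty\le v_1+v_1\sum_{j\ne1}\sum_t\|\Delta_j^t\|_1 .\]
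Thus $\sum_i\sum_tq_i^t=O(N^2v_1^4)$. By \eqref{eq:vi}, the gain of buyer $i$ from deviating to any strategy $y$ is
\[\ip{g_i^t}{y-x_i^t}\le\frac{\sqrt2\,\|\Delta_i^t\|_2}{\eta}+q_i^t\le\sqrt{2q_i^t/\eta}+q_i^t .\]
If this exceeds $\epsilon$, then $q_i^t\ge\eta\epsilon^2/8$. The claimed bound follows. \qed

\subsection{Proof of Lemma \ref{lem:drift}}\label{app:drift}

Drop the index $i$, and write $x=x^t$, $g=g^t$, $d=(z-x)/\eta_i$ and $\lambda=\theta_t/\eta_i\ge0$. By \eqref{eq:step},
\[d(b)\ge g(b)-\lambda\ge-\lambda,\qquad z(b)d(b)=z(b)(g(b)-\lambda),\qquad\sum_bd(b)=0 .\]

Replace each minimum in the definition of $\Phi$ by its first argument if $z$ is concentrated at $k$, and by its second argument otherwise. This gives a cubic polynomial $\Psi$ with $\Psi\le\Phi$ on the simplex and $\Psi(z)=\Phi(z)$. Its second partial derivatives are $O(1)$ on the simplex, and $\|z-x\|_1\le2\eta_iv_1^2$ by \eqref{eq:avg}. Therefore
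\[\frac{\Phi(z)-\Phi(x)}{\eta_i}\le\frac{\Psi(z)-\Psi(x)}{\eta_i}\le\ip{\nabla\Psi(z)}{d}+O(\eta_iv_1^4).\]
We bound the derivatives in direction $d$ of the three terms in the $k$-th bracket of $\phi$. All quantities below are evaluated at $z$.

The first term has derivative $\sum_{b\in I_k}z(b)g(b)-\lambda X_k$.

If $z$ is concentrated at $k$, the second term has derivative
\[-\frac{2\big(X_kd(J_k)+z(J_k)d(I_k)\big)}{3|J_k|}\le\frac23X_k(\lambda-\hat g_k)+\frac1{12}\lambda X_k ,\]
where we used $d(I_k)\ge-a_k\lambda$ and $z(J_k)\le128X_k$. Otherwise its derivative is $-X_kd(I_k)/(6a_k)\le\lambda X_k/6$. In either case, the first two terms together contribute at most
\[\sum_{b\in I_k}z(b)g(b)-\frac23\chi_kX_k\hat g_k-\frac14\lambda X_k .\]

For the third term, $\sum_bd(b)=0$ gives $d(I_1\cup\dots\cup I_k)\le s_{k+1}(\lambda-\bar g_k)$. Its derivative is thus at most
\[\frac1{16}X_{\le k}(\lambda-\bar g_k)\le\frac1{16}\big(\lambda X_{\le k}-X_k\bar g_k\big).\]

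Summing with the weights $\pi_k$ and using $\sum_k\pi_kX_{\le k}\le2S$, we bound the derivative of the quadratic factor by $G-D-\lambda S/8$. The affine factor lies in $[7/8,1]$ and has derivative at most $(\lambda-g(v-1))/8$. By the product rule,
\[\ip{\nabla\Psi(z)}{d}\le G-\frac78D-\frac7{64}\lambda S+\frac18\lambda\phi(z)-\frac18g(v-1)\phi(z).\]
By \eqref{eq:size}, the two terms containing $\lambda$ have a non-positive sum. Finally, $g(v-1)\phi(z)\ge P_i^t\Phi(z)/N$ by \eqref{eq:top} and \eqref{eq:size}. \qed

\end{document}
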